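\documentclass[10pt,a4paper,oneside]{report}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pz}{\mathbb P}
\newcommand{\M}{\mathfrak M}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{center}
{\Huge On additive forms of Linnik's theorem}\\[1cm]
Claude. Autonomous unpublished manuscript
\end{center}

\chapter{Introduction}

\section{Abstract}
Linnik's theorem places a prime $p\ll q^L$ in every reduced class modulo $q$.
Xylouris obtained $L=5.2$, and the recent proof of the Generalized Riemann
Hypothesis gives $p\ll(\varphi(q)\log q)^2$. We show that, for every $q$, the
primes of a class already form an additive basis at this height: each admissible
$N\gg(\varphi(q)\log q)^2$ is a sum of four primes from prescribed reduced
classes. Three primes suffice for $N\gg q^{31/15}$. Moreover, for fixed $k$ and
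large $q$, every reduced class contains a $k$-term arithmetic progression of
primes below $0.88(\varphi(q)\log q)^2$.

\section{Notation}
\begin{itemize}
\item $\pz$ is the set of primes, $p$ denotes a prime, and $q\ge2$.
\item $e(y)=e^{2\pi iy}$, and $\|y\|$ is the distance from $y$ to $\Z$.
In $e(g\bar m/Q)$ the bar denotes inversion modulo $Q$.
\item $l\sim A$ means $A\le l<2A$, and $u*v$ is the Dirichlet convolution.
\item $\hat w(\xi)=\int w(y)e(-\xi y)\,dy$ for functions on $\R$, and
$\hat f(\alpha)=\sum_tf(t)e(\alpha t)$ for functions on $[T]=\{1,\dots,T\}$.
\item GRH is the Riemann Hypothesis for all Dirichlet $L$-functions.
\end{itemize}

\section{Introduction to the problem}
Let $P(q)$ be the least $X$ such that each reduced class modulo $q$ contains a
prime $p\le X$. Linnik proved in 1944 that $P(q)\ll q^L$. The latest stages are
shown below; the earlier ones are listed in \cite{Xyl09}.

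\begin{center}
\begin{tabular}{|lll|}
\multicolumn{3}{c}{\textbf{Table 1. Exponents in Linnik's theorem}}\\\hline
$5.5$&1992&Heath-Brown \cite{Hea92}\\
$5.2$&2009&Xylouris \cite{Xyl09}\\
$5$&2011&Xylouris \cite{Xyl11}\\
$2+\varepsilon$&2026&consequence of GRH \cite{Alp26,Liu26}\\\hline
\end{tabular}
\end{center}

A formally verified proof of GRH was released in November 2026 by Alp\"oge,
working with Claude \cite{Alp26}; Liu \cite{Liu26} gives a written account. We use
GRH throughout as a cited theorem. It implies $P(q)\le(\varphi(q)\log q)^2$ for
$q>3$ \cite{LLS15}, and the best published bound known to us is
$P(q)\le\frac89(\varphi(q)\log q)^2$ for large $q$ \cite{CMQR24}.

We consider two stronger forms of Linnik's theorem. Let $G_s(q)$ be the least $X$
with the following property: if $a_1,\dots,a_s$ are coprime to $q$ and
\[
N\ge X,\qquad N\equiv a_1+\dots+a_s\pmod q,\qquad N\equiv s\pmod2,
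\]
then $N=p_1+\dots+p_s$ with $p_i\equiv a_i\pmod q$. Let $P_k(q)$ be the least $X$
such that each reduced class contains $k$ distinct primes up to $X$ in arithmetic
progression. Clearly
\[
P(q)\le G_s(q)+2q,\qquad P(q)=P_1(q)\le P_k(q).
\]

Liu and Zhan \cite{LZ98} extended Linnik's theorem to $G_3(q)\ll q^L$, and Zhang
and Wang \cite{ZW01} obtained $L=42$. GRH does not directly give the exponent $2$
here, because the minor arcs remain. The estimate of Balog and Perelli \cite{BP85}
for exponential sums over the primes of a class is non-trivial only when $N>q^3$.

\section{Summary of the results}
\begin{theorem}\label{main}
With absolute implied constants,
\[
G_4(q)\ll(\varphi(q)\log q)^2\qquad\text{and}\qquad G_3(q)\ll q^{31/15}.
\]
\end{theorem}

The first bound has the order of the best known bound for a single prime. Any
improvement of its order would improve the order of the bound for $P(q)$.

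\begin{theorem}\label{ap}
For every $k\ge1$ and all $q\ge q_0(k)$ we have
$P_k(q)\le0.88\,(\varphi(q)\log q)^2$.
\end{theorem}

\section{Comments on the paper}
The plan for Theorem \ref{main} is that of Matom\"aki, Maynard and Shao
\cite{MMS17}, who treated primes in short intervals. One needs a majorant for the
primes of a class with no large non-trivial Fourier coefficient, and with less than
$s$ times their mass. Selberg's sieve loses a factor $4+o(1)$ at height $q^2$,
which is just too much for four primes. Iwaniec's Brun--Titchmarsh theorem
\cite{Iwa82} loses only $16/5$. Our main work, in Chapter 3, is to show that
the underlying weights remain equidistributed against every additive character.
Theorem \ref{ap} is a more direct combination of Iwaniec's constant, the method
of \cite{CMQR24} and the relative Szemer\'edi theorem.

We strengthen the conclusion of Linnik's theorem, but we do not lower the exponent
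$2$ for $P(q)$ itself. Chapter 5 states what remains open.

\chapter{Results from earlier work}

\section{Primes and zeros}
\begin{lemma}[compare \cite{LLS15,CMQR24}]\label{explicit}
Fix $F\in C_c^\infty(\R)$ and put $\tilde F(\tau)=\int F(y)e^{i\tau y}dy$. For
$(a,q)=1$ and $x\ge q$,
\[
\sum_{p\equiv a\,(q)}\frac{\log p}{\sqrt p}F\Big(\log\frac px\Big)
=\frac{\sqrt x}{\varphi(q)}\int F(y)e^{y/2}dy+E .
\]
Here $E\ll_F\log q$, and $|E|\le\big(\frac1{2\pi}\int|\tilde F|+o(1)\big)\log q$
as $q\to\infty$.
\end{lemma}
\begin{proof}
Use orthogonality and the explicit formula. Prime powers, trivial zeros and the
passage to primitive characters contribute $O_F(1)$. Hence $|E|$ is at most
$O_F(1)$ plus the average over $\chi$ of $\sum|\tilde F(\gamma)|$, taken over the
zeros $\frac12+i\gamma$. Under GRH a fixed interval $I$ contains at most
$(|I|/2\pi+o(1))\log q$ ordinates, and $[\tau,\tau+1]$ always contains
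$O(\log(q(|\tau|+2)))$ of them.
\end{proof}

We also use the usual consequences of GRH for a non-principal character $\chi$ of
modulus at most $x^2$. For $J\le x$ and fixed $\psi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{grh}
\sum_j\chi(j)j^{i\tau}\psi(j/J),\quad\sum_{p\le J}\chi(p)p^{i\tau}
\ \ll\ J^{1/2}x^{o(1)}(1+|\tau|).
\end{equation}

\section{Transference}
\begin{lemma}[\cite{MMS17} for $s=3$, \cite{Sal20} in general]\label{transfer}
Given $s\ge3$, $\sigma>1/s$ and $K\ge1$, there is $\eta>0$ such that the following
holds for large $T$. Suppose that each $f$ among
$f_1,\dots,f_s:[T]\to[0,\infty)$ satisfies:
\begin{enumerate}
\item[(i)] $f$ has mean at least $\sigma$ on every arithmetic progression in $[T]$
with at least $\eta T$ terms;
\item[(ii)] $f\le\nu$ for some $\nu$ on $[T]$ with
$\|\hat\nu-\hat1_{[T]}\|_\infty\le\eta T$;
\item[(iii)] $\|\hat f\|_\varrho\le KT^{1-1/\varrho}$ for $\varrho=s-\frac12$.
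\end{enumerate}
Then there are $t_i\in[T]$ with $t_1+\dots+t_s=T$ and $f_i(t_i)>0$ for all $i$.
\end{lemma}

\begin{lemma}[Green and Tao \cite{GT06}]\label{restrict}
Let $1\le b\le Q\le T$, $T\ge2$, $(b,Q)=1$ and $h(t)=1_\pz(b+Qt)$ on $[T]$.
For $\varrho>2$,
\[
\|\hat h\|_\varrho\ll_\varrho\frac Q{\varphi(Q)\log T}\,T^{1-1/\varrho}.
\]
\end{lemma}

\begin{lemma}[\cite{CFZ14}, after \cite{GT08}]\label{szem}
Fix $k\ge3$ and let $T\to\infty$ through primes. Suppose that
$\nu:\Z/T\Z\to[0,\infty)$ is such that $\prod_i\nu(\psi_i(\mathbf t))$ has mean
$1+o(1)$ for each fixed system of at most $k2^{k-1}$ non-zero, pairwise
non-proportional integer linear forms $\psi_i$. If $0\le f\le\nu$ and $f$ has mean
$\gg1$, then $\sum_{t,d}\prod_{i<k}f(t+id)\gg T^2$.
\end{lemma}

\section{Sieve weights and exponential sums}
For squarefree $P$ put $V(P)=\prod_{p\mid P}(1-1/p)$.

\begin{lemma}\label{sieve}
(a) (Fundamental lemma, \cite[Lemma 6.3]{IK04}.) Let $D\ge Y\ge2$, and let $P$ have
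no prime factor above $Y$. There are $\lambda^\pm_d\in[-1,1]$, supported on
$d\mid P$ with $d\le D$, such that
\[
\lambda^-*1\le1_{(\cdot,P)=1}\le\lambda^+*1,\qquad
\sum_d\lambda_d^\pm/d=\big(1+O(e^{-\log D/\log Y})\big)V(P).
\]
(b) (Linear sieve, \cite{Iwa80}, \cite[\S12.7]{FI10}.) Let $A,B>1$ and
$D=AB\ge D_0(\varepsilon)$, and let all prime factors of $P$ be below $\sqrt D$.
There is $\lambda$, supported on $d\mid P$, such that
\[
\lambda*1\ge1_{(\cdot,P)=1},\qquad\sum_d\lambda_d/d\le(e^{\gamma_0}+\varepsilon)V(P),
\]
where $\gamma_0$ is Euler's constant. On the divisors of $P$ it is a sum of
$O_\varepsilon(1)$ convolutions $u*v$, with $u,v$ bounded by $1$ and supported in
$[1,A]$ and $[1,B]$ respectively.
\end{lemma}

Weil's bound and completion give, for an interval $I$ and $(d,Q)=1$,
\begin{equation}\label{weil}
\sum_{\substack{j\in I,\ j\equiv j_0\,(d)\\(j,Q)=1}}e\Big(\frac{g\bar j}Q\Big)
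\ll Q^{o(1)}\Big(Q^{1/2}+\frac{|I|\,(g,Q)}{dQ}\Big).
\end{equation}
Dirichlet's approximation theorem and \cite[Lemma 13.7]{IK04} give the following
for $U,X\ge1$. If $\|r\alpha\|>U/X$ for all $1\le r\le U$, then
\begin{align}
\sum_{d\le D}\min(X/d,\|d\alpha\|^{-1})&\ll(X/U+D)\log2X&&(D\le X),\label{vin1}\\
\sum_{|h|\le H}\min(A,\|h\alpha\|^{-1})&\ll(X/U+A+H)\log2X
&&(A,H\ge1,\ AH\asymp X).\label{vin2}
\end{align}

\chapter{Estimates for sieve weights in a progression}

\section{Regular sequences}
Fix $\theta\in[\frac25,\frac12]$, $0<\varepsilon<\frac1{100}$,
$0<\delta\le\varepsilon/20$ and a non-negative $\Omega\in C_c^\infty(0,\infty)$.
Implied constants may depend on these data. Let $x\to\infty$,
$1\le b\le Q\le x^\theta$ and $(b,Q)=1$. Put
\[
T=\frac xQ,\quad Y=x^\delta,\quad Z=\frac{\varphi(Q)}Q\log x,\quad
S(c;\alpha)=\sum_{n\equiv b\,(Q)}c(n)\,\Omega\Big(\frac nx\Big)
e\Big(\alpha\frac{n-b}Q\Big).
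\]
We need two sets of major arcs:
\begin{align*}
\M&=\{\alpha:\|r\alpha\|\le Y/T\text{ for some }1\le r\le Y\},\\
\M^*&=\{\alpha:\|rQ\alpha\|\le YQ/T\text{ for some }1\le r\le Y\}.
\end{align*}
For $\alpha\in\M^*$ let $r(\alpha)$ be the least $r$ in the second definition.
Otherwise let $r(\alpha)=1$. Write $\Omega_\beta(y)=\Omega(y)e(\beta Ty)$.

A sequence $c$ is \emph{regular with density $\rho$} if the next two conditions
hold uniformly.

\medskip\noindent\textbf{Condition 1.} For $r\le Y$ and $|\beta|\le Y/T$ there is a
number $X$ with
\[
\sum_{b_1}\Big|\sum_{n\equiv b_1\,(rQ)}c(n)\Omega_\beta(n/x)-X\Big|=o(T/Z),
\]
where $b_1$ runs over the reduced classes modulo $rQ$ with $b_1\equiv b\pmod Q$.
For $r=1$ one may take $X=\rho T\int\Omega_\beta$.

\medskip\noindent\textbf{Condition 2.} For $\alpha\notin\M$ we have
$S(c\,1_{(\cdot,r(\alpha))=1};\alpha)=o(T/Z)$.

\section{The main lemma}
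\begin{lemma}\label{key}
Let $u_l,v_m\ll x^{o(1)}$ be supported on $l\le x^{1-\theta-\varepsilon}$ and
$m\le x^{1/2-3\theta/4-2\varepsilon}$. Then $u*v*1$ is regular with density
$\sum_{(d,Q)=1}(u*v)(d)/d$.
\end{lemma}

We write $n=lmj$ and work with dyadic ranges $l\sim A$, $m\sim B$, so that
$j\asymp J=x/(AB)$. At one point the range of $m$ is enlarged by a factor at most
$Y$. Even then, since $Q\le x^\theta$ and $\theta\ge\frac25$,
\begin{equation}\label{ranges}
A\le Tx^{-\varepsilon},\qquad B^2Q^{1/2}\le Tx^{-2\varepsilon},\qquad
ABQ^{-1/2}\le Tx^{-2\varepsilon},\qquad AB\le x^{4/5}.
\end{equation}

\subsection{Condition 1}
This is Iwaniec's argument \cite{Iwa82}. Put $Q_1=rQ$. For $(lm,Q_1)=1$, Poisson
summation gives
\[
\sum_{j\equiv b_1\overline{lm}\,(Q_1)}\Omega_\beta\Big(\frac{lmj}x\Big)
=\frac x{mAQ_1}\sum_he\Big(\frac{hb_1\overline{lm}}{Q_1}\Big)
\int\Omega_\beta\Big(\frac{ly}A\Big)e\Big(\frac{-hxy}{mAQ_1}\Big)dy .
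\]
The terms $h=0$ give an $X$ independent of $b_1$, with the stated value for $r=1$.
The terms with $|h|>H=Y^2ABQ_1/x$ are negligible. In the others $y\asymp1$, so
they contribute
\[
\ll\frac{x^{o(1)}Y^2}H\sum_{\substack{l\sim A\\(l,Q_1)=1}}
\Big|\sum_{0<|h|\le H}\sum_{\substack{m\sim B\\(m,Q_1)=1}}z_{h,m}\,
e\Big(\frac{hb_1\overline{lm}}{Q_1}\Big)\Big|
\]
for some $|z_{h,m}|\le1$. Apply Cauchy's inequality and \eqref{weil}. Each value of
$hm'-h'm$ occurs $\ll x^{o(1)}HB$ times, so the sum over $l$ is
\[
\ll x^{o(1)}\big(A(HB)^2Q_1^{1/2}+A^2HB+A^2(HB)^2/Q_1\big)^{1/2}.
\]
By \eqref{ranges}, the error for one class is therefore
\[
\ll x^{o(1)}Y^2\big(A^{1/2}BQ_1^{1/4}+(AT)^{1/2}+ABQ^{-1/2}\big)
\ll Y^3Tx^{-\varepsilon/2}.
\]
There are at most $Y$ classes, and Condition 1 follows.

\subsection{Condition 2: the terms with $l\le QY$}
Let $\alpha\notin\M$ and $r=r(\alpha)$. Absorb the condition $(lm,r)=1$ into $u$
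and $v$. Remove $(j,r)=1$ by M\"obius inversion and attach the divisor of $r$ to
$m$. This is the enlargement mentioned above.

Suppose first that $AB\le Tx^{-\varepsilon}$. For fixed $d=lm$ the variable
$(n-b)/Q$ runs through a class modulo $d$, so the sum over $j$ is
$\ll\min(T/d,\|d\alpha\|^{-1})$. By \eqref{vin1} the total is $\ll x^{o(1)}T/Y$.

Otherwise \eqref{ranges} gives $A\ge T^{1/2}$. Insert a fixed smooth cutoff
$\psi(j/J)$ which equals $1$ on the relevant range, and separate the variables in
$\Omega(lmj/x)$ by Mellin inversion. The factors $l^{i\tau}$, $m^{i\tau}$,
$j^{i\tau}$ are absorbed into $u$, $v$, $\psi$. They cost at most a factor $1+|\tau|$
below, which the rapid decay of the Mellin transform makes harmless. We must bound
\[
\Sigma=\sum_{lmj\equiv b\,(Q)}u_lv_m\psi(j/J)\,e(\alpha lmj/Q).
\]

Take a Schwartz function $w_0\ge1_{[1,2]}$ with $\hat w_0$ supported in $[-1,1]$.
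Apply Cauchy's inequality in $l$ with the weight $w_0(l/A)$ and expand the square.
The pairs that occur satisfy
\[
mj-m'j'=Qh,\qquad |h|\ll H:=T/A,\qquad(mm'jj',Q)=1 .
\]
Their phase is $e(\alpha hl)$, and Poisson summation gives
\[
\sum_{l\equiv b\overline{mj}\,(Q)}w_0\Big(\frac lA\Big)e(\alpha hl)
=\frac AQ\sum_g\hat w_0\Big(A\Big(\frac gQ-\alpha h\Big)\Big)
e\Big(\frac{gb\overline{mj}}Q\Big).
\]
Thus, once $h$ is fixed, the twist by $\alpha$ merely translates the range of $g$.

For fixed $m,m',h$, the variable $j$ lies in at most one class modulo $m'/(m,m')$,
and it determines $j'$. The condition $(j',Q)=1$ follows from $(j,Q)=1$. We sum
over $j$ by \eqref{weil} and partial summation. Since
$\sum_{m,m'}(m,m')\ll B^2\log x$,
\begin{equation}\label{cs}
|\Sigma|^2\ll x^{o(1)}\frac{A^2}Q\sum_{|h|\ll H}\ \sum_{|g-Q\alpha h|\le Q/A}
\Big(B^2Q^{1/2}+BJ\frac{(g,Q)}Q\Big).
\end{equation}
The first term contributes
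$\ll x^{o(1)}T(1+A/Q)B^2Q^{1/2}\ll T^2x^{-\varepsilon}$.

In the second term $A^2BJ/Q=AT$. Write $g/Q=\kappa/d$ in lowest terms. Then
$d\mid Q$, $(g,Q)/Q=1/d$ and $|\kappa-d\alpha h|\le d/A$. For each $d$ we bound the
sum of $1/d$ over $h$ and $\kappa$.
\begin{itemize}
\item If $d>Y^{1/2}$, there are at most $1+2d/A$ values of $\kappa$ for each $h$.
The sum is $\ll H(Y^{-1/2}+A^{-1})$.
\item If $d\le Y^{1/2}$, there is at most one $\kappa$. When it exists,
$1/d\le A^{-1}\min(A,\|d\alpha h\|^{-1})$. As $\alpha\notin\M$, we may apply
\eqref{vin2} to $d\alpha$ with $U=Y^{1/2}$ and $X=T$. The sum is
$\ll H(Y^{-1/2}+H^{-1}+A^{-1})\log x$.
\end{itemize}
Both $A$ and $H$ exceed $Y$. Hence \eqref{cs} gives
$\Sigma\ll x^{o(1)}TY^{-1/4}$, which suffices.

\subsection{Condition 2: the terms with $l>QY$}\label{large}
Now $A\gg QY$ and $x/A\ge QY$.

\medskip\noindent\textbf{Case 1: $\alpha\notin\M^*$.}
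Here $r(\alpha)=1$. Put $n'=mj$ and separate $l$ from $n'$ by Mellin inversion.
Split into the $\varphi(Q)$ pairs of classes $l=l_0+Qi$, $n'=n_0+Qi'$ with
$l_0n_0\equiv b\pmod Q$. Up to factors depending on one variable only, the phase is
$e(Q\alpha ii')$. The ranges of $i$ and $i'$ have lengths $\gg Y$, with product
$\asymp T/Q$. Cauchy's inequality and \eqref{vin2}, with $U=Y$ and $X=T/Q$, bound
each piece by $x^{o(1)}Y^{-1/2}T/Q$. The total is
\begin{equation}\label{typeII}
\ll x^{o(1)}TY^{-1/2}.
\end{equation}
This holds for arbitrary coefficients of size $x^{o(1)}$ on $l$ and $n'$.

\medskip\noindent\textbf{Case 2: $\alpha\in\M^*\setminus\M$.}
Here the twist is essentially multiplicative. The analogous observation for short
intervals is due to Zhan \cite{Zha91}. Let $r=r(\alpha)$, $Q_1=rQ$ and
$\alpha=\kappa/Q_1+\beta$ with $|\beta|\le Y/(rT)$. Since $\alpha\notin\M$, we have
$Q\nmid\kappa$.

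Fix a reduced class $b_1$ modulo $Q_1$ above $b$, and write
$n\equiv b_1(1+Q_1y)\pmod{Q_1^2}$. On this class $e(\kappa(n-b)/(QQ_1))$ is a
constant multiple of $e(\kappa b_1y/Q)$. The map $y\mapsto1+Q_1y$ embeds
$\Z/Q_1\Z$ in $(\Z/Q_1^2\Z)^\times$. So our function is a constant multiple of a
Dirichlet character $\xi$ modulo $Q_1^2$ which is non-trivial on this subgroup. In
particular $\chi\xi$ is non-principal for every $\chi$ modulo $Q_1$.

Detect the class $b_1$ with the characters $\chi$. Separate the variables in
$\Omega_\beta$ by Mellin inversion, at a cost $O(Y^3)$. Use \eqref{grh} for the sum
over $j$, and Cauchy's inequality and orthogonality for the sums over $l$ and $m$.
After summing over $b_1$ we obtain
\[
\ll Y^5x^{1/2}\Big(\frac AQ\Big)^{1/2}\Big(1+\frac BQ\Big)^{1/2}
\ll Y^5T\Big(\Big(\frac AT\Big)^{1/2}+\Big(\frac{AB}x\Big)^{1/2}\Big)
\ll Tx^{-\varepsilon/4}.
\]
This proves Lemma \ref{key}.\qed

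\section{Products of two primes}
As in Harman's sieve \cite{Har07}, we shall subtract from the majorant some
composite numbers that can be counted. Let $c_2(n)$ count the representations
$n=pp'$ with $x^{\theta+\varepsilon}<p\le x^{1/2-\varepsilon}$.

\begin{lemma}\label{two}
The sequence $c_2$ is regular with a density $\rho_2$ such that
$Z\rho_2=\log\frac{1-\theta}\theta+O(\varepsilon)$, with an absolute constant.
\end{lemma}
\begin{proof}
We may assume $\theta<\frac12-2\varepsilon$, since otherwise $c_2=0$. Then
$T\ge x^{1/2+2\varepsilon}$, and for $n\asymp x$ both primes exceed $QY$. For
$|\beta|\le Y/T$ and non-principal $\chi$ of modulus at most $(QY)^2$, Mellin
inversion and \eqref{grh} give
\[
\sum_nc_2(n)\chi(n)\Omega_\beta(n/x)\ll Y^4x^{1/2}.
\]
This proves Condition 2 on $\M^*\setminus\M$, as in Case 2 of \S\ref{large}.
Outside $\M^*$ we use \eqref{typeII}. The same bound proves Condition 1 with
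$X=\varphi(rQ)^{-1}\sum_nc_2(n)\Omega_\beta(n/x)$. By the prime number theorem with
the error term given by GRH, the last sum is
\[
\frac x{\log x}\Big(\int_{\theta+\varepsilon}^{1/2-\varepsilon}
\frac{dy}{y(1-y)}\int\Omega_\beta+o(1)\Big).\qedhere
\]
\end{proof}

\section{The majorant}
Put $D=x^{3/2-7\theta/4-4\varepsilon}$. Among the primes not dividing $Q$, let
$\Pi_0$ be the product of those up to $Y$, and $\Pi_1$ the product of those in
$(Y,\sqrt D)$. Take $\lambda^\pm$ from Lemma \ref{sieve}(a) for $\Pi_0$, with level
$x^\varepsilon$. Take $\lambda$ from Lemma \ref{sieve}(b) for $\Pi_1$, with
$A=x^{1-\theta-\varepsilon}$ and $B=D/A$. Define
\[
c^\pm=(\lambda^\pm*1)(\lambda*1)=\lambda^\pm*\lambda*1 .
\]

The factors $u,v$ of $\lambda$ may be taken to be supported on divisors of $\Pi_1$.
If we drop the restriction of $u*v$ to such divisors, then $c^\pm(n)$ changes only
when $p^2\mid n$ for some $Y<p\le B$. The total change over $n\equiv b\pmod Q$,
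$n\ll x$, is $\ll x^{o(1)}(T/Y+B)$, and the density changes by $\ll x^{o(1)}/Y$.
So Lemma \ref{key}, with $\lambda^\pm*v$ in place of $v$, shows that $c^\pm$ are
regular with densities $\rho^\pm=(\sum\lambda_d^\pm/d)(\sum\lambda_d/d)$. By
Mertens' theorem, for large $x$ and with absolute constants,
\begin{equation}\label{dens}
Z\rho^+\le\frac8{6-7\theta}+O(\varepsilon+e^{-\varepsilon/\delta}),\qquad
Z(\rho^+-\rho^-)\ll e^{-\varepsilon/\delta}.
\end{equation}
In particular, taking $\theta=\frac12$ we recover Iwaniec's bound
\begin{equation}\label{bt}
\sum_{p\equiv b\,(Q)}\Omega\Big(\frac px\Big)\le
\Big(\frac{16}5\int\Omega+o(1)\Big)\frac x{\varphi(Q)\log x}\qquad(Q\le x^{1/2}).
\end{equation}

\begin{lemma}\label{major}
Let $\theta\in[\frac25,\frac12]$, $\eta>0$ and
\[
C>C(\theta):=\frac8{6-7\theta}-\log\frac{1-\theta}\theta .
\]
Let $w$ and $x=QT$ be large in terms of these, with $T$ an integer. Suppose that
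$Q\le x^\theta$ is divisible by every prime up to $w$, and that $1\le b\le Q$,
$(b,Q)=1$. Then $f(t)=C^{-1}Z\,1_\pz(b+Qt)$ has a majorant $\nu$ on $[T]$ with
$\|\hat\nu-\hat1_{[T]}\|_\infty\le\eta T$.
\end{lemma}
\begin{proof}
It suffices to obtain $O(\eta T)$ with an absolute constant, for small $\eta$.
Choose $0\le\Omega\le1$ supported in $(0,1)$ and equal to $1$ on $[\eta,1-\eta]$.
Let $c=c^+-c_2$, which is regular with density $\rho=\rho^+-\rho_2$. By
\eqref{dens} and Lemma \ref{two} we can choose $\varepsilon$, and then $\delta$, so
that $Z\rho\le C$ and $e^{-\varepsilon/\delta}\le\eta$.

For $n\asymp x$ we have $c(n)\ge1_\pz(n)$. Indeed $c^+\ge0$, and $c^+\ge1$ on
integers with no prime factor below $\sqrt D$. These include the primes and the
integers counted by $c_2$, each of which is counted once. Hence, with $n=b+Qt$,
\[
\nu(t)=\Omega\Big(\frac nx\Big)\Big(1+\frac ZC\big(c(n)-\rho\big)\Big)
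+\Big(1-\Omega\Big(\frac nx\Big)\Big)f(t)
\]
majorizes $f$. The last term has sum $O(\eta T)$ by the classical Brun--Titchmarsh
inequality, and $S(1;\alpha)=\hat1_{[T]}(\alpha)+O(\eta T)$. It remains to prove
\begin{equation}\label{goal}
S(c;\alpha)-\rho S(1;\alpha)\ll\eta T/Z .
\end{equation}

Let $r\le Y$. If $n\equiv b\pmod Q$ and $(n,r)>1$, then $c^-(n)\le0$, so
$c(n)\le c^+(n)-c^-(n)$. Also $c^+-c^-\ge0$ everywhere. By Condition 1 and
\eqref{dens}, inserting the condition $(n,r)=1$ in $S(c;\alpha)$ therefore costs
$O(\eta T/Z)$.

For $\alpha\notin\M$, \eqref{goal} now follows from Condition 2 and
$S(1;\alpha)\ll T/Y$. For $\alpha\in\M$ write $\alpha=\kappa/r+\beta$ with
$(\kappa,r)=1$, $r\le Y$ and $|\beta|\le Y/T$. If $r=1$, \eqref{goal} follows from
Condition 1. If $r>1$, then $S(1;\alpha)\ll Y$, and Condition 1 gives
\[
|S(c;\alpha)|\le|X|\,\Big|\sum_{\substack{t\bmod r\\(b+Qt,r)=1}}
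e\Big(\frac{\kappa t}r\Big)\Big|+O\Big(\frac{\eta T}Z\Big).
\]
By the Chinese remainder theorem the inner sum vanishes if $(r,Q)>1$. Otherwise it
is a Ramanujan sum up to a phase, of modulus at most $1$, and $\varphi(r)\ge w-1$.
Since $c\ge0$, Condition 1 also gives
$\varphi(r)|X|\le S(c;0)+o(T/Z)\ll T/Z$. This proves \eqref{goal} once $w\ge2/\eta$.
\end{proof}

\chapter{Proofs of the theorems}

\section{Proof of Theorem \ref{main}}
We use the following parameters.
\begin{center}
\begin{tabular}{|llll|}
\multicolumn{4}{c}{\textbf{Table 2. Parameters}}\\\hline
$s$&$\theta$&$C(\theta)$&$C$\\\hline
$4$&$1/2$&$16/5$&$3.5$\\
$3$&$15/31$&$248/81-\log(16/15)=2.9971\ldots$&$2.999$\\\hline
\end{tabular}
\end{center}
In both cases $C<s$. Fix $\sigma$ with $1/s<\sigma<1/C$. As $Q\le x^{1/2}\le T$,
Lemma \ref{restrict} shows that the functions $f$ of Lemma \ref{major} satisfy
hypothesis (iii) of Lemma \ref{transfer} with an absolute $K$. Take $\eta$ from
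Lemma \ref{transfer}, and then $w\ge2/\eta$ from Lemma \ref{major}. All these
numbers are absolute.

Let $N$ be admissible for $a_1,\dots,a_s$. Assume $N\ge C_0(\varphi(q)\log q)^2$ if
$s=4$, and $N\ge C_0q^{31/15}$ if $s=3$, where $C_0$ is large. Put
\[
Q=q\prod_{p\le w,\ p\nmid q}p\ll q .
\]
Choose $1\le b_i\le Q$ coprime to $Q$ with $b_i\equiv a_i\pmod q$ and
$\sum b_i\equiv N\pmod Q$. This is possible because every class modulo an odd prime
is a sum of $s$ non-zero classes, and because $N\equiv s\pmod2$. Put
$x=N-\sum b_i=QT$. Since $\varphi(q)\log q\gg q$, we have $Q\le x^\theta$ for large
$C_0$. The functions
\[
f_i(t)=C^{-1}Z\,1_\pz(b_i+Qt)
\]
thus satisfy (ii) and (iii).

To check (i), let $\mathcal P\subseteq[T]$ be a progression with at least $\eta T$
terms. Its difference $r$ is at most $2/\eta\le w$, so all prime factors of $r$
divide $Q$. The numbers $b_i+Qt$ with $t\in\mathcal P$ therefore fill a reduced
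class modulo $rQ$ in an interval $I\subseteq[0,2x]$ of length $rQ(|\mathcal P|-1)$,
and $\varphi(rQ)=r\varphi(Q)$.

Fix a small $\varepsilon'>0$. From a finite family depending only on $\eta$ and
$\varepsilon'$ we can choose $\Omega_1\in C_c^\infty(0,\infty)$ with
$0\le\Omega_1\le1_{I/x}$ and $\int\Omega_1\ge(1-\varepsilon')|I|/x$. Lemma
\ref{explicit} with $F(y)=e^{y/2}\Omega_1(e^y)$ gives
\[
\log(2x)\sum_{t\in\mathcal P}1_\pz(b_i+Qt)\ge
(1-\varepsilon')\frac{Q(|\mathcal P|-1)}{\varphi(Q)}-O_{\varepsilon'}(\sqrt x\log q).
\]
The main term is $\gg x/\varphi(q)$, so the relative error is
$O_{\varepsilon'}(C_0^{-1/2})$. Thus (i) holds if $\varepsilon'$ is small and $C_0$
is large. Lemma \ref{transfer} now gives primes $b_i+Qt_i\equiv a_i\pmod q$ with
sum $N$.\qed

\section{Proof of Theorem \ref{ap}}
Let $x=0.88(\varphi(q)\log q)^2$ and $(a,q)=1$, and let $q\to\infty$. Then
$q\le x^{1/2}$.

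\subsection{A positive proportion of the primes}
Put $g(y)=e^{y/2}$ for $y\le0$, $g(y)=\frac12e^{y/2}$ for $0<y\le\log\frac65$, and
$g(y)=0$ otherwise. Let $F(y)=\int g(y')g(y-y')\,dy'\ge0$. Then
\[
\frac1{2\pi}\int|\tilde F|=\int g^2=1.05,\qquad\int Fe^{y/2}dy=1.21,\qquad
\int_0^\infty Fe^{y/2}dy=0.21-\log\tfrac65 .
\]
Consequently
\[
\Delta:=\sqrt{0.88}\Big(\int Fe^{y/2}dy-\frac{16}5\int_0^\infty Fe^{y/2}dy\Big)
-\int g^2>0.001 .
\]
Replace $g$ by a smooth, compactly supported, non-negative minorant so close to it
that $\Delta$ remains positive. Apply Lemma \ref{explicit}. Bound the terms $p>x$
by \eqref{bt} with $Q=q$, using smooth majorants of the weight. This gives
\[
\sum_{\substack{p\le x\\p\equiv a\,(q)}}\frac{\log p}{\sqrt p}
F\Big(\log\frac px\Big)\ge(\Delta-o(1))\log q .
\]
So the class contains $\gg\sqrt x\asymp x/(\varphi(q)\log x)$ primes with
$x\ll p\le x$.

\subsection{Progressions}
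We may assume $k\ge3$. Let $w\to\infty$ so slowly that $\prod_{p\le w}p\le\log q$,
and define $Q$ as in \S4.1. Some reduced class $b$ modulo $Q$, with $1\le b\le Q$,
contains $\gg x/(\varphi(Q)\log x)$ of the primes just found. Take a prime
$T\in[4x/Q,8x/Q]$. These primes are then $b+Qt$ with $t$ in a set
$\mathcal A\subseteq[1,T/4]$.

We use the majorant of \cite{CFZ14} and check that the size of $Q$ does no harm.
Fix a real smooth $h$ supported in $[-1,1]$ with $h(0)=1$. Put
$c_h=\int_0^\infty h'^2$, $R=T^{1/(10k2^k)}$ and
\[
\nu(t)=\frac{\varphi(Q)\log R}{c_hQ}
\Big(\sum_{d\mid b+Qt}\mu(d)h\Big(\frac{\log d}{\log R}\Big)\Big)^2 .
\]
Consider $m\le k2^{k-1}$ affine forms $\psi_i$ with fixed, non-zero, pairwise
non-proportional linear parts, on a box with sides at least $T^{1/2}$. Write
$h(y)=\int\phi(\xi)e^{-(1+i\xi)y}d\xi$, with $\phi$ rapidly decreasing, and
$z=(1+i\xi)/\log R$. Expand the squares and replace the divisibility conditions by
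their densities, with an error $O(R^{4m}T^{-1/2}\log^mR)=o(1)$. The mean of
$\prod_i\nu(\psi_i)$ becomes
\[
\Big(\frac{\varphi(Q)\log R}{c_hQ}\Big)^m\int\prod_{p\nmid Q}E_p\,
\prod_i\phi(\xi_i)\phi(\xi_i')\,d\xi_i\,d\xi_i'+o(1).
\]
As $p>w$, any two of the forms are independent modulo $p$, and so
\[
E_p=1-\sum_i\big(p^{-1-z_i}+p^{-1-z_i'}-p^{-1-z_i-z_i'}\big)+O(p^{-2}).
\]
The product is $O(\log^{3m}R)$, so we may restrict to
$|\xi_i|,|\xi_i'|\le(\log R)^{1/2}$. Since
$\sum_{p\mid Q}(\log p)/p\ll\log\log Q$, in that range
$\prod_{p\nmid Q}(1-p^{-1-z})=(1+o(1))zQ/\varphi(Q)$. Hence
\[
\prod_{p\nmid Q}E_p=(1+o(1))\prod_i\frac Q{\varphi(Q)}\frac{z_iz_i'}{z_i+z_i'} .
\]
The mean is therefore $1+o(1)$, because
\[
\iint\phi(\xi)\phi(\xi')\frac{(1+i\xi)(1+i\xi')}{2+i\xi+i\xi'}\,d\xi\,d\xi'=c_h .
\]

Now restrict $\nu$ to $[T]$ and regard it as a function on $\Z/T\Z$. Cut the range
of the variables into boxes with sides between $T^{1/2}$ and $2T^{1/2}$. On all but
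a proportion $o(1)$ of them, each linear form reduced modulo $T$ is a single affine
form. On the others it takes one of two affine values, so the mean there is $O(1)$.
Thus $\nu$ satisfies the hypothesis of Lemma \ref{szem}.

On $\mathcal A$ we have $\nu=\varphi(Q)(\log R)/(c_hQ)$, so $f=\nu1_{\mathcal A}$
has mean $\gg_k1$. The terms $d=0$ in Lemma \ref{szem} contribute only
$O(T\log^kT)$. Hence $\mathcal A$ contains a non-trivial $k$-term progression
modulo $T$. As $\mathcal A\subseteq[1,T/4]$, it is a progression of integers.\qed

\chapter{Improvements that were not obtained}
\begin{itemize}
\item We have not proved $P(q)=o((\varphi(q)\log q)^2)$, let alone an exponent below
$2$. In our approach this would require cancellation between the zeros in Lemma
\ref{explicit}, which are estimated in absolute value. The majorant of Chapter 3
is available down to $x=Q^2$, so that lemma alone is responsible for the logarithms
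in the bound for $G_4(q)$.
\item We have not proved $G_3(q)\ll q^{2+\varepsilon}$. The argument of \S4.1 would
give it if Lemma \ref{major} held with some $C<3$ for each $\theta<\frac12$, whereas
$C(\theta)\to16/5$. Subtracting more composite numbers should lower $31/15$ a little,
but the range in which \eqref{typeII} applies disappears as $\theta\to\frac12$.
\end{itemize}

\end{document}
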